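\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{rdf}{Theorem RdF}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Mor}{\mathcal L^{p,\lambda}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of extrapolation to weighted Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duoandikoetxea and Rosenthal proved that $A_p$-weighted Lebesgue inequalities extend to the Morrey spaces $\Mor(|x|^\alpha w)$ with $w\in A_p$. We give a short proof in the full range of parameters, including $p=1$. We show that the Morrey norm is equivalent to a supremum of $L^p(u_B)$ norms, where the $u_B$ are explicit weights with uniformly bounded $A_p$ constants. This takes only H\"older's inequality and geometric series. The same lemmas give the sharp power-weight theorem for the maximal operator and the limited-range theorem.
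\end{abstract}

\maketitle

\section{Introduction}

For a ball $B=B(x,r)\subset\R^n$ write $r_B=r$ and $tB=B(x,tr)$. For a weight $v$ write $v(E)=\int_Ev$. Given $\lambda=(\lambda_1,\lambda_2)\in\R^2$, the weighted Morrey norm is defined by
\[
\|f\|_{\Mor(v)}^p=\sup_B\frac1{\varphi(B)}\int_B|f|^pv,
\qquad \varphi(B)=r_B^{\lambda_1}v(B)^{\lambda_2/n}.
\]
A weight $w$ belongs to $A_p$, $1\le p<\infty$, if
\begin{equation}\label{ap}
[w]_{A_p}=\sup_{Q\text{ ball}}\Big(\frac1{|Q|}\int_Qw\Big)\Big(\frac1{|Q|}\int_Qw^{-1/(p-1)}\Big)^{p-1}<\infty,
\end{equation}
where the second factor means $\|w^{-1}\|_{L^\infty(Q)}$ if $p=1$. For such $w$, let $\sigma_w\in(1,\infty]$ be the supremum of the $\sigma$ for which $w\in RH_\sigma$, that is, $(|Q|^{-1}\int_Qw^\sigma)^{1/\sigma}\le Cw(Q)/|Q|$ for all balls $Q$. Primes denote conjugate exponents, and $M$ is the Hardy--Littlewood maximal operator. The constants in $\lesssim$ and $\approx$ may depend on $w$ and on the fixed parameters, but not on balls, dilation factors or functions.

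Let $\mathcal F$ be a family of pairs of nonnegative measurable functions. We say that $\mathcal F$ satisfies $(H_p)$ if, for some nondecreasing function $N$,
\[
\|g\|_{L^p(u)}\le N([u]_{A_p})\,\|f\|_{L^p(u)}
\qquad\text{for all }(f,g)\in\mathcal F\text{ and }u\in A_p.
\]
The following is the main theorem of Duoandikoetxea and Rosenthal \cite[Theorem 4.1]{DR}.

\begin{theorem}\label{main}
Let $\mathcal F$ satisfy $(H_{p_0})$ for some $1\le p_0<\infty$. Let $1<p<\infty$, or $p=p_0=1$. Let $w\in A_p$, and let $\theta\ge0$ be such that $w(B(0,r))\lesssim(r/R)^{n\theta}w(B(0,R))$ for $0<r<R$. Assume that
\begin{equation}\label{range}
0\le\lambda_2\le n,\qquad
0<\lambda_1\sigma_w'+\lambda_2<n,\qquad
0\le\alpha<\frac{n(\lambda_1+\lambda_2\theta)}{n-\lambda_2},
\end{equation}
where the last fraction means $\infty$ if $\lambda_2=n$. Then
\begin{equation}\label{concl}
\|g\|_{\Mor(|x|^\alpha w)}\lesssim\|f\|_{\Mor(|x|^\alpha w)}
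\qquad\text{for all }(f,g)\in\mathcal F.
\end{equation}
\end{theorem}

\subsection*{Previous proofs}
Special cases appear in \cite{RS,DR18,DR19}. The proof in \cite{DR} first reduces the norm to balls far from the origin, by a covering argument. It then dualizes on such a ball $B$ and applies the hypothesis to the Coifman--Rochberg weight $M(h^sw^s\chi_B)^{1/s}$, where $h$ is the dual function. The local part is estimated using Muckenhoupt's maximal theorem and the openness of the $A_p$ classes. The tail is split into two ranges of annuli. The case $p=1$ is treated separately, and $p_0>1$ is reduced to $p_0=1$ by classical extrapolation and rescaling.

The same authors later proved a more general theorem under a condition involving the K\"othe dual of the Morrey space \cite[Theorem 7.1]{DR21}. Its proof uses the same dualization and the same auxiliary weight, and the condition must then be verified for $|x|^\alpha w$. Abstract extrapolation in Banach function spaces requires bounds for $M$ on both the Morrey space and its K\"othe dual; see Nieraeth \cite{N}, whose introduction identifies the dual bound as the obstacle to recovering the power-weighted results. Lerner \cite{L} recently removed the dual hypothesis for $s$-concave spaces, but Morrey spaces are not $s$-concave \cite[\S4.2]{L}.

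\subsection*{What is new}
Theorem \ref{main} is not new; the proof is. We deduce it from a formula for the norm, which to our knowledge is also new. Throughout, put
\[
v=|x|^\alpha w,\qquad
\psi(B)=\frac{v(B)}{\varphi(B)}=r_B^{-\lambda_1}v(B)^{1-\lambda_2/n},\qquad
\|f\|=\|f\|_{\Mor(v)}.
\]

\begin{theorem}\label{norm}
Let $1\le p<\infty$, $w\in A_p$, $\alpha\ge0$ and $\lambda\in\R^2$. Suppose that there are $\delta>0$ and $\gamma>\alpha$ such that, for all $t\ge1$,
\begin{align}
\psi(tB)&\gtrsim t^\delta\psi(B)&&\text{for all balls }B,\tag{G}\label{G}\\
\varphi(tB)&\gtrsim t^\gamma\varphi(B)&&\text{for all balls $B$ centered at the origin}.\tag{O}\label{O}
\end{align}
Fix $0<\eps<\min\{\delta,n/\sigma_w'\}$ and define
\begin{equation}\label{weight}
h_B=\sum_{j\ge0}2^{j\eps}\,\frac{\chi_{2^jB}}{w(2^jB)},
\qquad u_B=\psi(B)\,h_B\,w.
\end{equation}
Then $\sup_B[u_B]_{A_p}<\infty$, and for every measurable $f$,
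\begin{equation}\label{equiv}
\|f\|^p\approx\sup_B\int_{\R^n}|f|^pu_B.
\end{equation}
\end{theorem}

Thus one inserts $u_B$ into $(H_p)$ and takes a supremum. The passage from Lebesgue to Morrey spaces uses no duality, maximal operator, covering argument or openness of $A_p$, and it is the same for $p=1$ and $p>1$.

To change the exponent from $p_0$ to $p$ we use, as \cite{DR} does, the classical Lebesgue-space theorem of Rubio de Francia \cite{R}; see \cite[Theorem 3.1]{D} for this form. It is not needed when $p=p_0$.

\begin{rdf}
If $\mathcal F$ satisfies $(H_{p_0})$ for some $1\le p_0<\infty$, then it satisfies $(H_p)$ for every $1<p<\infty$.
\end{rdf}

For unweighted Morrey spaces, the idea of testing against a weight that decays away from $B$ goes back to Chiarenza and Frasca \cite{CF}; see also Adams and Xiao \cite{AX}. Our $h_B$ is an explicit substitute for the Coifman--Rochberg weight $(M\chi_B)^\eta$, $0<\eta<1$, of \cite{CR}. The point is to build it from the measure $w\,dx$ instead of Lebesgue measure, so that its product with $w$ stays in $A_p$. The summation over annuli in Lemma \ref{power} is the one used in \cite[Lemma 2.7]{DR}, and we give it in full.

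\section{The proof}

Let $w\in A_p$ and write $\av FB=w(B)^{-1}\int_BFw$. H\"older's inequality and \eqref{ap} give
\begin{equation}\label{doub}
\Big(\frac1{|B|}\int_B|f|\Big)^p\le[w]_{A_p}\av{|f|^p}B,
\quad\text{so}\quad
\Big(\frac{|E|}{|B|}\Big)^p\lesssim\frac{w(E)}{w(B)}\quad\text{for }E\subset B.
\end{equation}
For $1<\sigma<\sigma_w$ and $t\ge1$, H\"older's inequality also gives
\begin{equation}\label{rev}
w(B)\le|B|^{1/\sigma'}\Big(\int_{tB}w^\sigma\Big)^{1/\sigma}\lesssim t^{-n/\sigma'}w(tB).
\end{equation}
For $B=B(x,r)$ put $\rho_B=|x|+r$. We have $|y|\le\rho_B$ on $B$, and $|y|\ge\rho_B/2$ on some ball of radius $r/4$ inside $B$. Hence, by \eqref{doub},
\begin{equation}\label{vB}
v(B)\approx\rho_B^\alpha\,w(B).
\end{equation}

\begin{lemma}\label{key}
If $w\in A_p$ and $0<\eps<n/\sigma_w'$, then $\sup_B[h_Bw]_{A_p}<\infty$.
\end{lemma}

\begin{proof}
Write $B_j=2^jB$. Given a ball $Q$, let $k\ge0$ be the least integer with $Q\subset B_k$. Put $m=\sum_{j\ge k}2^{j\eps}/w(B_j)$, which is finite by \eqref{rev}. Clearly $h_B\ge m$ on $Q$.

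Suppose that $j<k$ and that $B_j$ meets $Q$. Since $Q\not\subset B_{k-1}$, we have $r_{B_j}+2r_Q\ge r_{B_k}/2$. So one of the two balls $B_j,Q\subset B_k$ has radius at least $r_{B_k}/6$, and \eqref{doub} gives
\[
\frac{w(Q\cap B_j)}{w(Q)\,w(B_j)}\le\frac1{\max\{w(Q),w(B_j)\}}\lesssim\frac1{w(B_k)}.
\]
Therefore
\[
\av{h_B}Q=m+\sum_{0\le j<k}2^{j\eps}\frac{w(Q\cap B_j)}{w(Q)\,w(B_j)}
\lesssim m+\frac{2^{k\eps}}{w(B_k)}\le2m.
\]
Thus replacing $w$ by $h_Bw$ multiplies the first factor in \eqref{ap} by at most $Cm$, and the second by at most $1/m$.
\end{proof}

\begin{lemma}\label{power}
If \eqref{O} holds with $\gamma>\alpha$, then $\|f\|^p\approx\sup_B\psi(B)\av{|f|^p}B$.
\end{lemma}

\begin{proof}
By \eqref{vB},
\[
\psi(B)\av{|f|^p}B\approx\frac{\rho_B^\alpha}{\varphi(B)}\int_B|f|^pw.
\]
Since $v\le\rho_B^\alpha w$ on $B$, this proves $\lesssim$. For the converse we need $\rho_B^\alpha\int_B|f|^pw\lesssim\varphi(B)\|f\|^p$ for each $B=B(x,r)$. If $|x|\ge2r$ this is immediate, because $\rho_B\le3|y|$ on $B$. Otherwise $B\subset B^*=B(0,\rho_B)$ with $\rho_B<3r$, so $\varphi(B^*)\approx\varphi(B)$ by \eqref{doub} and \eqref{vB}. On $2^{-k}B^*\setminus2^{-k-1}B^*$ we have $\rho_B\le2^{k+1}|y|$. Hence, by \eqref{O},
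\[
\rho_B^\alpha\int_B|f|^pw
\le\sum_{k\ge0}2^{(k+1)\alpha}\int_{2^{-k}B^*}|f|^pv
\lesssim\sum_{k\ge0}2^{k(\alpha-\gamma)}\varphi(B^*)\|f\|^p
\lesssim\varphi(B)\|f\|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Since $u_B$ is a constant multiple of $h_Bw$, Lemma \ref{key} bounds $[u_B]_{A_p}$. By definition,
\[
\int_{\R^n}|f|^pu_B=\psi(B)\sum_{j\ge0}2^{j\eps}\av{|f|^p}{2^jB}.
\]
Keeping only the term $j=0$ and using Lemma \ref{power} gives $\lesssim$ in \eqref{equiv}. By \eqref{G} and Lemma \ref{power}, the whole expression is
\[
\lesssim\sum_{j\ge0}2^{j(\eps-\delta)}\psi(2^jB)\av{|f|^p}{2^jB}\lesssim\|f\|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $1<\sigma<\sigma_w$ with $0<\lambda_1\sigma'+\lambda_2<n$. By \eqref{rev} and \eqref{vB}, $v(tB)\gtrsim t^{n/\sigma'}v(B)$ for every ball. As $\lambda_2\le n$, condition \eqref{G} holds with
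\begin{equation}\label{delta}
\delta=(n-\lambda_2)/\sigma'-\lambda_1>0.
\end{equation}
For balls centered at the origin, \eqref{vB} gives $v(tB)\gtrsim t^{\alpha+n\theta}v(B)$. As $\lambda_2\ge0$, condition \eqref{O} holds with $\gamma=\lambda_1+\lambda_2\theta+\alpha\lambda_2/n$. If $\lambda_2<n$, then $\gamma>\alpha$ is exactly the last condition in \eqref{range}. If $\lambda_2=n$, we may take $\theta=1/\sigma'$ by \eqref{rev}, and then $\gamma-\alpha=\lambda_1+\lambda_2/\sigma'>0$.

So Theorem \ref{norm} applies. The family $\mathcal F$ satisfies $(H_p)$, by assumption if $p=p_0$ and by Theorem RdF otherwise. Hence, for $(f,g)\in\mathcal F$,
\[
\|g\|^p\approx\sup_B\int g^pu_B\lesssim\sup_B\int f^pu_B\approx\|f\|^p.\qedhere
\]
\end{proof}

\begin{remark}
The proof in \cite{DR} invokes Theorem RdF only for $p_0>1$. For a fair comparison we recall the standard proof for $p_0=1$. Let $K$ be the norm of $M$ on $X=L^{p'}(w^{1-p'})$, which is bounded in terms of $[w]_{A_p}$ \cite{M}. For $h\ge0$ with $\|h\|_X=1$, the function $u=\sum_{k\ge0}(2K)^{-k}M^kh$ satisfies $h\le u$, $\|u\|_X\le2$ and $[u]_{A_1}\le2K$. So $\int gh\le N(2K)\int fu\le2N(2K)\|f\|_{L^p(w)}$, and the supremum over $h$ gives $(H_p)$.
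\end{remark}

\section{Further consequences}

The proof of Theorem \ref{main} is complete. We now show that the same two lemmas also give Theorems 3.4, 3.5, 4.3 and 4.4 of \cite{DR}.

\subsection{Power weights}\label{pw}
Let $v=|x|^\beta$ with $\beta>-n$, and let $\lambda\in\R^2$ be arbitrary. Put $\Lambda=\lambda_1+\lambda_2$ and $D=\Lambda+\beta\lambda_2/n$. Since $v(B)\approx r_B^n\rho_B^\beta$,
\[
\varphi(B)\approx r_B^\Lambda\rho_B^{D-\Lambda},\qquad
\psi(B)\approx r_B^{n-\Lambda}\rho_B^{\beta-D+\Lambda}.
\]
So \eqref{O} holds with $\gamma=D$. Since $1\le\rho_{tB}/\rho_B\le t$, inequality \eqref{G} holds with $\delta=\min\{n-\Lambda,\,n+\beta-D\}$. Now assume that
\begin{equation}\label{pwrange}
\Lambda<n,\qquad\max\{0,\beta-n(p-1)\}<D\le n+\beta.
\end{equation}
Choose $\alpha$ strictly between this maximum and $D$. Then $-n<\beta-\alpha<n(p-1)$, so $w=|x|^{\beta-\alpha}\in A_p$. Moreover $\gamma>\alpha$ and $\delta\ge0$.

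If $D<n+\beta$, then $\delta>0$ and Theorem \ref{norm} applies. Thus $\|g\|_{\Mor(|x|^\beta)}\lesssim\|f\|_{\Mor(|x|^\beta)}$ for $\mathcal F$ and $p$ as in Theorem \ref{main}. This is \cite[Theorem 4.3]{DR}.

\subsection{The maximal operator}
Let $g=Mf$ if $p>1$, and $g=\tau\chi_{\{Mf>\tau\}}$ with arbitrary $\tau>0$ if $p=1$. Then $\|g\|\lesssim\|f\|$, uniformly in $\tau$, is the strong Morrey bound for $p>1$ and the weak one for $p=1$. Muckenhoupt's theorem \cite{M} says that the pairs $(|f|,g)$ satisfy $(H_p)$. So Theorem \ref{main} gives these bounds under \eqref{range}, which is \cite[Theorem 3.4]{DR}.

For $M$ one may even take $\delta=0$ in \eqref{G}. A ball $Q$ that meets $B$ lies in $3B$ if $r_Q\le r_B$, and in $(3r_Q/r_B)B$ otherwise. Hence, on $B$,
\[
Mf\le\max\Big\{M(f\chi_{3B}),\ 3^n\sup_{t\ge1}\frac1{|tB|}\int_{tB}|f|\Big\}.
\]
Muckenhoupt's theorem and \eqref{doub} now give $\av{g^p}B\lesssim\sup_{t\ge1}\av{|f|^p}{tB}$. Multiplying by $\psi(B)\lesssim\psi(tB)$ and applying Lemma \ref{power}, we get $\|g\|\lesssim\|f\|$. In particular this holds for $v=|x|^\beta$ in the whole range \eqref{pwrange}.

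Conversely, let $\beta>-n$, $\Lambda<n$ and $D>0$. Take $f(y)=|y|^a$ with $a=(D-n-\beta)/p$. Then $f\in\Mor(|x|^\beta)$, because
\[
\frac1{\varphi(B)}\int_B|y|^{D-n}\,dy\approx\Big(\frac{r_B}{\rho_B}\Big)^{n-\Lambda}\le1.
\]
But $Mf\equiv\infty$ unless $-n<a\le0$. So for these parameters $M$ is bounded on $\Mor(|x|^\beta)$, weakly if $p=1$, if and only if
\[
D-n\le\beta<D+n(p-1).
\]
This is the sharp result \cite[Theorem 3.5]{DR}.

\subsection{Limited range}
Let $0<p_-\le p_0<p_+\le\infty$ and $W_p=A_{p/p_-}\cap RH_{(p_+/p)'}$. Assume that $\|g\|_{L^{p_0}(u)}\le C\|f\|_{L^{p_0}(u)}$ for $(f,g)\in\mathcal F$ and $u\in W_{p_0}$, with $C$ controlled by the two constants of $u$. Let $p_-<p<p_+$, or $p=p_0=p_-$, and let $w\in W_p$. Then \eqref{concl} holds under \eqref{range} and
\begin{equation}\label{lim}
\lambda_1\sigma_w'+\lambda_2<n(1-p\sigma_w'/p_+).
\end{equation}
This is \cite[Theorem 4.4]{DR}. For $p_+=\infty$ it is Theorem \ref{main} for the pairs $(f^{p_-},g^{p_-})$.

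For $p_+<\infty$, put $s=(p_+/p)'$ and $q=s(p/p_--1)+1$. We use two classical facts, both with control of the constants. The assumed inequality remains true with $p$ and $W_p$ in place of $p_0$ and $W_{p_0}$ \cite[Theorem 4.9]{AM}. Also, $u\in W_p$ if and only if $u^s\in A_q$ \cite{JN}.

Define $h_B$ by \eqref{weight} with $w^s$ in place of $w$ and with $\eps$ small. By Lemma \ref{key} for $w^s\in A_q$, the weights $u_B=\psi(B)|B|^{-1/s'}h_B^{1/s}w$ lie in $W_p$ uniformly. Since $w^s(Q)^{1/s}\approx|Q|^{-1/s'}w(Q)$ and $(\sum a_j)^{1/s}\le\sum a_j^{1/s}$,
\[
\psi(B)\av{|f|^p}B\lesssim\int|f|^pu_B
\lesssim\psi(B)\sum_{j\ge0}2^{j(\eps/s+n/s')}\av{|f|^p}{2^jB}.
\]
By \eqref{lim}, the exponent \eqref{delta} satisfies $\delta>np/p_+=n/s'$ for $\sigma$ close to $\sigma_w$. Take $\eps<s(\delta-n/s')$. Lemma \ref{power} and the verification of \eqref{G} and \eqref{O} do not depend on which Muckenhoupt class contains $w$. So \eqref{equiv} holds for these $u_B$, and \eqref{concl} follows as before.

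\end{document}
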